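\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\qcat}[1]{\mathscr{#1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Wald}{\mathsf{Wald}_\kappa}
\newcommand{\sWald}{\mathsf{Wald}^{\mathrm{s}}_\kappa}
\newcommand{\CofCat}{\mathsf{CofCat}_\kappa}
\newcommand{\QCat}{\mathsf{QCat}_\kappa}
\newcommand{\cSet}{\mathsf{sSet}^{\rhd}_\kappa}
\newcommand{\nf}{\operatorname{N_f}}
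\newcommand{\cto}{\rightarrowtail}
\newcommand{\weto}{\xrightarrow{\sim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Dg}{Dg}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Model Categories for the Homotopy Theory\\of Cocomplete and Waldhausen Homotopy Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We upgrade Szumi{\l}o's equivalence between cofibration categories and cocomplete quasicategories to a Quillen equivalence of left proper combinatorial model categories. We also remove the factorization axiom: Waldhausen categories present the homotopy theory of all Waldhausen quasicategories. Our model structures use categories with chosen colimits, and we show that cofibration categories with arbitrary exact functors are not the fibrant objects of any model category.
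\end{abstract}

\section*{Introduction}

Let $\kappa$ be a regular cardinal. Szumi{\l}o \cite[Theorems 1.14, 2.17 and 4.11]{sz} organized $\kappa$-cocomplete cofibration categories and $\kappa$-cocomplete quasicategories into fibration categories $\CofCat$ and $\QCat$. He showed that the quasicategory of frames $\nf$ is a weak equivalence between them.

This comparison has two limitations. A fibration category has no notion of a cofibrant object. Moreover, the factorization axiom excludes homotopy theories in which only some pushouts are available, such as general Waldhausen quasicategories. Our main result (Theorems \ref{thm:wald}, \ref{thm:cof}, \ref{thm:quillen} and \ref{thm:nogo}) removes both. In its statement a Waldhausen category is, roughly, a $\kappa$-cocomplete cofibration category without the factorization axiom.

\begin{theorem*}
Let $\sWald$ be the category of small Waldhausen categories with chosen colimits and exact functors preserving the choices.
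\begin{enumerate}
\item $\sWald$ has a left proper combinatorial model structure presenting the homotopy theory of Waldhausen quasicategories. Every Waldhausen quasicategory is the localization of a Waldhausen category at its weak equivalences.
\item This model structure has a left Bousfield localization whose fibrant objects are exactly the $\kappa$-cocomplete cofibration categories with chosen colimits.
\item The functor $\nf$ extends to a right Quillen equivalence from this localization to a left proper combinatorial model category whose fibration category of fibrant objects is $\QCat$.
\item No model category has $\CofCat$, with all exact functors and its usual weak equivalences, as its category of fibrant objects.
\end{enumerate}
\end{theorem*}

Parts (1) and (2) also hold for pointed categories. For $\kappa=\aleph_0$, part (1) then compares the categories of Waldhausen \cite{wa} with the Waldhausen $\infty$-categories of Barwick \cite{ba}.

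The positive results rest on Theorem \ref{thm:flat}. We exhibit a set of cells that is large enough to build every Waldhausen quasicategory up to localization. Yet attaching these cells to an ordinary Waldhausen category, in the higher categorical sense, never creates higher homotopies.

As an application, every cofibration category is weakly equivalent to a cofibrant one $\cat C$. For such $\cat C$ and any cofibration category $\cat D$, every $\kappa$-cocontinuous functor between their localizations is induced by a single exact functor $\cat C\to\cat D$.

\subsection*{Earlier models}

Kapulkin and Szumi{\l}o identified $\nf\cat C$ with the localization of $\cat C$ \cite{ks1} and extended the comparison to tribes \cite{ks2}. Cisinski \cite{ci} developed the localization theory of cofibration categories in general. All of these results use factorizations.

The closest predecessor of part (2) is due to Henry \cite{he}. He dropped factorizations to obtain the algebraic notion of a pre-cylinder category and constructed a \emph{weak} model structure whose fibrant objects are cylinder categories. We follow him in this choice of ambient category. Barton \cite{bar} adapted Szumi{\l}o's construction to obtain a model $2$-category of enriched combinatorial premodel categories. The model category on the quasicategorical side of part (3) is essentially due to Isaev \cite{is}.

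Our cells combine Szumi{\l}o's lifting conditions with the double subdivisions of Thomason \cite{th} and Barwick and Kan \cite{bk}. Theorem \ref{thm:flat} is analogous to the fact that pushouts of Dwyer maps are homotopy pushouts \cite{horr}. Theorem \ref{thm:cof} is related to Meier's theorem that fibration categories are fibrant relative categories \cite{me}.

\subsection*{New results}

Section \ref{sec:cells} introduces the cells and proves Theorem \ref{thm:flat}. Section \ref{sec:models} constructs the model structures and identifies their fibrant objects. Section \ref{sec:frames} establishes the Quillen equivalence. None of this uses the main theorem of \cite{sz}, whose equivalence of homotopy theories we recover. Section \ref{sec:nogo} proves part (4).

The cardinal $\kappa$ is fixed throughout. Cofibration categories are as in \cite{sz}, so all objects are cofibrant and ``2 out of 6'' holds. They are $\kappa$-cocomplete unless stated otherwise. We write $L\qcat C$ for the quasicategory obtained from $\qcat C$ by inverting its weak equivalences, formed in a larger universe if necessary. Limits, colimits and lifting properties in quasicategories have their homotopy invariant meaning.

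\section{Waldhausen categories and quasicategories}\label{sec:cells}

In this section we define the structures to be compared and study cell attachments. This section and the next may be read in two ways: as written, or in the \emph{pointed} sense, where all initial objects of Waldhausen (quasi)categories are required to be terminal.

\subsection{Definitions and basic properties}

\begin{definition}
Let $\qcat C$ be a small quasicategory with a subcategory of \emph{cofibrations} containing all equivalences.
\begin{enumerate}
\item A diagram is \emph{admissible} if it is a $\kappa$-small family of objects, a span with one leg a cofibration or, when $\kappa>\aleph_0$, an $\mathbb N$-indexed sequence of cofibrations.
\item $\qcat C$ is a \emph{Waldhausen quasicategory} if admissible diagrams have colimits, all morphisms out of an initial object are cofibrations, and cofibrations are stable under pushouts, $\kappa$-small coproducts and, when $\kappa>\aleph_0$, countable composites.
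\item It is \emph{labeled} if it also has a subcategory of \emph{weak equivalences} that contains the equivalences and satisfies the gluing axiom: a levelwise weak equivalence of admissible spans induces a weak equivalence of pushouts.
\item A \emph{Waldhausen category} is a labeled Waldhausen quasicategory that is an ordinary category.
\item A functor is \emph{exact} if it preserves cofibrations, weak equivalences and colimits of admissible diagrams.
\end{enumerate}
\end{definition}

Let $\W^+$ be the quasicategory of labeled Waldhausen quasicategories and exact functors. Let $\W\subset\W^+$ be the full subcategory of those whose only weak equivalences are the equivalences. Let $\Q\subset\W$ consist of those in which, in addition, all morphisms are cofibrations. Then $\Q$ is the quasicategory of $\kappa$-cocomplete quasicategories and $\kappa$-cocontinuous functors \cite[Section 4.4.2]{lu}.

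We write $\Wald$ for the ordinary category of Waldhausen categories and exact functors. It contains $\CofCat$ as a full subcategory, by the Gluing Lemma and K.~Brown's Lemma.

\begin{proposition}\label{prop:pres}
The quasicategories $\Q\subset\W\subset\W^+$ are presentable. Both inclusions are accessible and have left adjoints.
\end{proposition}

\begin{proof}
Consider the following shapes $\sigma$: two copies of $[1]$ and the cones on the shapes of admissible diagrams. A \emph{sketch} is a small quasicategory $\qcat C$ with a set of components of $\Map(\sigma,\qcat C)$ for each $\sigma$. Quasicategories with arbitrary maps of spaces $T_\sigma\to\Map(\sigma,\qcat C)$ form a presentable quasicategory, and sketches are an accessible localization of it.

Marking cofibrations, weak equivalences and admissible colimit cones embeds $\W^+$ fully faithfully into sketches. Each condition describing the image says that certain diagrams extend in a contractible space of ways. For example, a marked cone maps uniquely to any other cone under the same diagram, and an admissible diagram extends uniquely to a marked cone. The same is true of the conditions defining $\W$ and $\Q$. Thus all three consist of the local objects for a set of morphisms, and \cite[Proposition 5.5.4.15]{lu} applies.
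\end{proof}

We denote the reflection $\W^+\to\W$ by $\Lambda$. It inverts the weak equivalences universally among exact functors.

We will use the following \emph{generation principle}. If a colimit cone in $\W^+$ factors through a subobject of the colimit, then that subobject is everything, since its inclusion is a monomorphism with a section. It applies to any full subcategory, equipped with a subclass of the cofibrations, that is a Waldhausen quasicategory with exact inclusion.

Recall that a diagram $X$ on a direct category $J$ is \emph{Reedy cofibrant} if its latching objects $L_jX$, the colimits over $\partial(J\downarrow j)$, exist and all $L_jX\to X_j$ are cofibrations.

\begin{lemma}\label{lem:reedy}
Let $J$ be a direct category with finite latching categories.
\begin{enumerate}
\item If $j$ is the source of no non-identity morphism, then $NJ$ is obtained from $N(J\setminus j)$ by attaching the cone on $N\partial(J\downarrow j)$.
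\item If $J$ is $\kappa$-small and of bounded degree, then every Reedy cofibrant $J$-diagram in a Waldhausen category has a colimit. This colimit is preserved by all morphisms of $\W^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), list the simplices containing $j$. It follows that, both in categories and in quasicategories, passing from degrees $<k$ to degrees $\le k$ changes the colimit by a pushout of $\coprod_{\deg j=k}(L_jX\to X_j)$. So (2) follows by induction on the bound on the degree.
\end{proof}

\subsection{Cells}

A \emph{marked category} is a category with two sets of morphisms, called cofibrations and weak equivalences. By Proposition \ref{prop:pres}, each marked category freely generates an object of $\W^+$.

Let $P_m$ be the set of non-empty chains of non-empty subsets of $[m]$, ordered by \emph{reverse} inclusion. Let $\partial P_m$ consist of the chains not containing the subset $[m]$. Thus $N\partial P_m\to NP_m$ is the opposite of $\Sd^2\partial\Delta[m]\to\Sd^2\Delta[m]$.

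\begin{definition}
The \emph{cells} are the following inclusions $A\to B$ of marked categories.
\begin{itemize}
\item[(I0)] $\{0\}\to\{0\cong1\}$.
\item[(I1)] $\{0\}\to\{0\cto1\}$.
\item[(I2)] $\{0\to1\}\to\{0\weto1\}$.
\item[(I3)] $\{0\to2\}\to\{0\cto1\weto2\}$.
\item[(I4)] $\partial P_m\times[n]\to P_m\times[n]$ for $m,n\ge0$. Here the weak equivalences are the morphisms constant in $[n]$, and there are no cofibrations.
\end{itemize}
A \emph{cell complex} in $\W^+$ is a continuous transfinite sequence of pushouts of the morphisms freely generated by cells. A morphism has the \emph{cell lifting property} if it has the right lifting property with respect to these morphisms.
\end{definition}

In every cell, $B$ is a preorder, $A$ is full in $B$, and the following holds.
\begin{itemize}
\item[$(*)$] For $b\in B\setminus A$, the category $b\downarrow A$ is empty or has an initial object $b^+$, and $A\downarrow b$ is empty or has a terminal object $b^-$. Each cofibration of $B$ has the form $b^-\to b$.
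\end{itemize}
In (I4), $A\downarrow b$ is always empty, and $b^+$ is obtained by deleting $[m]$ from the chain if anything remains.

\begin{lemma}\label{lem:inj}
If $p\colon\qcat C\to\qcat D$ has the cell lifting property, then $Lp$ and $\Lambda p$ are equivalences.
\end{lemma}

\begin{proof}
Let $w\qcat C^{[n]}$ be the subcategory of levelwise weak equivalences in $\qcat C^{[n]}$. Represent $w\qcat C^{[n]}\to w\qcat D^{[n]}$ by an inner isofibration $q_n$. By (I4), $q_n$ has the strict right lifting property with respect to all $N\partial P_m\to NP_m$. Hence $\operatorname{Ex}^2(q_n^\op)$ is an acyclic Kan fibration, and $q_n$ is a weak homotopy equivalence. By \cite[Theorem 3.8]{mg}, $L\qcat C$ is naturally the quasicategory associated with the simplicial space $[n]\mapsto|w\qcat C^{[n]}|$. So $Lp$ is an equivalence.

For $\qcat E\in\W$, the space $\Map(\Lambda\qcat D,\qcat E)$ consists of those functors $L\qcat D\to\qcat E$ that are exact on $\qcat D$. It remains to see that a functor on $\qcat D$ inverting the weak equivalences is exact if its composite with $p$ is. This holds because objects and morphisms lift along $p$ by (I4) with $m=0$, and hence cofibrations and admissible diagrams lift by (I1).
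\end{proof}

\subsection{Attaching cells to ordinary categories}

We will compute cell attachments using presheaves. Let $\qcat S$ be the quasicategory of spaces, or of pointed spaces in the pointed case, and let $\qcat P(A)=\qcat S^{A^\op}$.

A \emph{model} of $\qcat C\in\W^+$ is a presheaf that carries admissible colimits to limits. Models form a presentable quasicategory $\Mod\qcat C$. The Yoneda embedding $y\colon\qcat C\to\Mod\qcat C$ is fully faithful and preserves admissible colimits.

Models are the exact functors to $\qcat S^\op$, where every morphism counts as both a cofibration and a weak equivalence. Hence $\Mod$ carries colimits in $\W^+$ to limits. (There is no size problem, since every set of objects of $(\qcat S^\op)^{[n]}$ lies in a small full subcategory closed under $\kappa$-small colimits.)

Fix a cell complex $(\qcat C_\alpha)$ and write $\Mod_\alpha=\Mod\qcat C_\alpha$. If $i\colon A\to B$ is the cell attached at stage $\alpha$ and $\beta$ is a limit ordinal, then
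\[
\Mod_{\alpha+1}\simeq\Mod_\alpha\times_{\qcat P(A)}\qcat P(B),
\qquad
\Mod_\beta\simeq\lim_{\alpha<\beta}\Mod_\alpha .
\]
Call the elements $b\in B\setminus A$ \emph{new at stage $\alpha$}. For a model $M$ of a later stage, put $G_bM=(i_!(M|A))(b)$, where $i_!$ is the left Kan extension. There is a natural map $G_bM\to M(b)$. By $(*)$, the space $G_bM$ is either initial or $M(b^+)$.

\begin{lemma}\label{lem:mod}
Let $\alpha\le\beta$.
\begin{enumerate}
\item The restriction $\Mod_\beta\to\Mod_\alpha$ preserves colimits and has a fully faithful left adjoint. For $M$ in the image of this adjoint, $G_bM\to M(b)$ is an equivalence whenever $b$ is new at a stage $\ge\alpha$.
\item If $M=\colim_kM_k$ in $\Mod_\beta$ and $b$ is new, then $M(b)$ is the colimit, in spaces under $G_bM$, of the spaces $G_bM\amalg_{G_bM_k}M_k(b)$.
\item Let $b$ and $c$ be new at stage $\alpha$. Then $y(c)$ restricts on $\qcat C_\alpha$ to $y(c^-)$, or to the initial model if $c^-$ does not exist. The map $G_by(c)\to y(c)(b)$ is a pushout of an injection of sets.
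\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both Kan extensions $i_!$ and $i_*$ are fully faithful. Therefore $M\mapsto(M,i_!(M|A))$ and $M\mapsto(M,i_*(M|A))$ are sections of $\Mod_{\alpha+1}\to\Mod_\alpha$, and they are its left and right adjoints. Iterating transfinitely gives two sections of $\Mod_\beta\to\Mod_\alpha$. They are again adjoints, since mapping spaces in a limit are limits of mapping spaces.

(2) By (1) we may assume that $b$ is new at stage $\alpha$ and $\beta=\alpha+1$. Let $M'=\colim_k(M_k|\qcat C_\alpha)$. The pair
\[
\Bigl(M',\ i_!(M'|A)\amalg_{\colim_k i_!(M_k|A)}\colim_k(M_k|B)\Bigr)
\]
lies in the pullback, because $i_!(M_k|A)\to M_k|B$ is an equivalence over $A$. By adjunction it has the universal property of $M$. Now evaluate at $b$.

(3) Let $R\in\qcat P(B)$ be represented by $c$, with a disjoint basepoint in the pointed case. By $(*)$, $R|A$ is initial or represented by $c^-$. So the model $M'\in\Mod_\alpha$ that it generates is initial or $y(c^-)$. As in (2), the pair $(M',\,i_!(M'|A)\amalg_{i_!(R|A)}R)$ corepresents evaluation at $c$, so it is $y(c)$. Since $B$ is a preorder, $i_!(R|A)\to R$ is levelwise an injection of sets.
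\end{proof}

Call a map of spaces \emph{free} if it is equivalent to an inclusion $X\to X\sqcup S$ with $S$ a set. Free maps are closed under pushouts, under finite and countable composites, and under coproducts formed under any fixed space.

\begin{definition}
A morphism $M\to M'$ of $\Mod_\beta$ is \emph{cellular} if
\begin{enumerate}
\item its restriction to $\qcat C_0$ is represented by a cofibration, and
\item for every new $b$, the map $G_bM'\amalg_{G_bM}M(b)\to M'(b)$ is free.
\end{enumerate}
A model is \emph{cellular} if the morphism to it from the initial model is cellular.
\end{definition}

By Lemma \ref{lem:mod}(1), $M$ is cellular if and only if $M|\qcat C_0$ is representable and all maps $G_bM\to M(b)$ are free.

\begin{lemma}\label{lem:cellular}
Cellular morphisms between cellular models are closed under composites, pushouts along arbitrary morphisms of cellular models, $\kappa$-small coproducts and, when $\kappa>\aleph_0$, countable composites. All the resulting models are cellular.
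\end{lemma}

\begin{proof}
Condition (1) is preserved because restriction to $\qcat C_0$ preserves colimits and $y$ preserves admissible colimits.

For condition (2), let $M$ be the target of the morphism being constructed. Replace every model $M'$ involved by the space $G_bM\amalg_{G_bM'}M'(b)$ under $G_bM$. This turns the given cellular morphisms into free maps. By Lemma \ref{lem:mod}(2), it turns the colimits in question into colimits under $G_bM$. So the closure properties of free maps give (2). The last claim follows by composing with morphisms from the initial model.
\end{proof}

\begin{theorem}\label{thm:flat}
In a cell complex $(\qcat C_\alpha)$, all functors $\qcat C_\alpha\to\qcat C_\beta$ are fully faithful. If $\qcat C_0$ is equivalent to an ordinary category, then so is every $\qcat C_\beta$.
\end{theorem}

\begin{proof}
The left adjoint $\Mod_\alpha\to\Mod_\beta$ extends $\qcat C_\alpha\to\qcat C_\beta$. By Lemma \ref{lem:mod}(1) it is fully faithful and preserves cellular morphisms. This proves the first claim.

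We show by induction on $\beta$ that $y$ sends all objects and cofibrations of $\qcat C_\beta$ to cellular ones. By Lemma \ref{lem:cellular} and the generation principle, it suffices to check this on generators. Those coming from earlier stages are covered by the inductive hypothesis. The only others occur when $\beta=\alpha+1$, and they are the new objects $c$ and the cofibrations $c^-\cto c$.

The model $y(c)$ is cellular by Lemma \ref{lem:mod}(3) and the inductive hypothesis. The morphism $y(c^-)\to y(c)$ is an equivalence over $\qcat C_\alpha$. For $b$ new at stage $\alpha$ we have $G_by(c^-)\simeq y(c^-)(b)$, so the map in condition (2) is $G_by(c)\to y(c)(b)$, which is free. This completes the induction.

Now let $\qcat C_0$ be an ordinary category and let $M$ be a cellular model. We claim that $M$ has discrete values on each $\qcat C_\alpha$. This holds on $\qcat C_0$, where $M$ is representable. If it holds on $\qcat C_\alpha$ and $b$ is new at stage $\alpha$, then $G_bM$ is discrete, and hence so is $M(b)$. The objects on which $M$ is discrete are closed under admissible colimits, so the generation principle completes both the successor and the limit steps.

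Taking $M=y(x)$ shows that all mapping spaces of $\qcat C_\beta$ are discrete.
\end{proof}

\section{Model categories of Waldhausen categories}\label{sec:models}

In this section we deduce from Theorem \ref{thm:flat} that strict cell attachments are homotopy colimits. The model structures then follow from a general recognition lemma.

\subsection{Localizations and a recognition lemma}

We begin with a form of Cisinski's approximation theorem \cite[Section 7.6]{ci}.

\begin{lemma}\label{lem:approx}
Let $h\colon\qcat A\to\qcat B$ be a conservative functor that preserves finite colimits, between finitely cocomplete quasicategories. Suppose that $a\backslash\qcat A\to ha\backslash\qcat B$ is essentially surjective for every $a$. Then $h$ is an equivalence.
\end{lemma}

\begin{proof}
Taking $a$ initial shows that $h$ is essentially surjective. Given $\varphi\colon ha\to hb$, lift $(\varphi,\id)\colon h(a\amalg b)\to hb$ to a morphism $a\amalg b\to c$. Then $b\to c$ is an equivalence, so $\varphi$ lifts up to homotopy. Thus $h$ is full on homotopy categories.

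The hypotheses pass to slices under any object. Given $\partial\Delta[n]\to\Map(a,b)$, apply fullness to $a$ and $b$ as objects under $\partial\Delta[n]\otimes a$. It follows that every null-homotopy of the image in $\Map(ha,hb)$ lifts. So $h$ is fully faithful.
\end{proof}

The next proposition collects known facts.

\begin{proposition}\label{prop:loc}
Let $\cat C$ be a cofibration category and $\gamma\colon\cat C\to L\cat C$ its localization.
\begin{enumerate}
\item $\gamma$ inverts only the weak equivalences.
\item Every morphism out of $\gamma a$ is equivalent under $\gamma a$ to the image of a cofibration out of $a$.
\item $L\cat C$ is $\kappa$-cocomplete, and $\gamma$ is the reflection of $\cat C\in\W^+$ into $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 7.2.7]{rb}. For (2), write the morphism as a left fraction \cite[Theorem 1.4]{sz} and factor its numerator.

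By the dual of \cite[Proposition 7.5.6]{ci}, $L\cat C$ is finitely cocomplete and $\gamma$ preserves initial objects and pushouts along cofibrations. For a $\kappa$-small set $S$, Lemma \ref{lem:approx} gives $L(\cat C^S)\simeq(L\cat C)^S$. The coproduct and diagonal functors preserve weak equivalences, so their adjunction descends. Hence $L\cat C$ has $\kappa$-small coproducts and $\gamma$ preserves them.

Suppose that $\kappa>\aleph_0$. The mapping telescope of a sequence of cofibrations is built from coproducts and a pushout along a cofibration, so it represents the colimit in $L\cat C$. It maps to the strict colimit by a weak equivalence, since colimits of sequences of cofibrations are homotopy invariant \cite[Theorem 9.3.5]{rb}. Thus $\gamma$ is exact.

Finally, by (2), every span in $L\cat C$ comes from an admissible one. So a functor out of $L\cat C$ is $\kappa$-cocontinuous if and only if its composite with $\gamma$ is exact.
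\end{proof}

\begin{lemma}\label{lem:recog}
Let $\cat M$ be a locally presentable category with a set of morphisms $I$. Let $H\colon\cat M\to\X$ be an accessible functor to a presentable quasicategory. Assume that
\begin{enumerate}
\item $H$ preserves the initial object, pushouts of morphisms of $I$, and transfinite composites of such pushouts;
\item $H$ inverts all morphisms with the right lifting property with respect to $I$;
\item every morphism out of $HC$ is equivalent under $HC$ to the image of a morphism out of $C$.
\end{enumerate}
Then $\cat M$ has a left proper combinatorial model structure with generating cofibrations $I$, whose weak equivalences are the morphisms inverted by $H$. Moreover, $L\cat M\to\X$ is an equivalence.
\end{lemma}

\begin{proof}
By (1), $H$ preserves pushouts along relative $I$-cell complexes and transfinite composites of them. A cofibration is a retract of a relative cell complex under its source. By induction, a continuous chain of cofibrations is a retract of a continuous chain of relative cell complexes. Hence $H$ preserves pushouts along cofibrations and transfinite composites of cofibrations. In particular, acyclic cofibrations are closed under both operations.

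Weak equivalences satisfy ``2 out of 3'' and are closed under retracts. They form an accessible, accessibly embedded subcategory of $\cat M^{[1]}$, since $H$ is accessible. Together with (2), these are the hypotheses of Smith's theorem \cite[Theorem 1.7]{be}, which gives the model structure. It is left proper because $H$ preserves pushouts along cofibrations.

The cofibrant objects form a finitely cocomplete cofibration category with the same localization as $\cat M$ \cite[Theorem 7.5.18]{ci}. By Proposition \ref{prop:loc}, the functor $L\cat M\to\X$ is conservative and preserves finite colimits. So (3) and Lemma \ref{lem:approx} finish the proof.
\end{proof}

\subsection{Chosen colimits}

An object of $\sWald$ is a Waldhausen category with a chosen colimit cone for each admissible diagram, where families are indexed by cardinals less than $\kappa$. Morphisms are the \emph{strict} functors, that is, exact functors preserving the choices.

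This is the category of models of a limit theory with bounded arities, so it is locally presentable \cite[Chapter 5]{ar}. The forgetful functor $U\colon\sWald\to\W^+$ is accessible, since sufficiently filtered colimits are computed on underlying sketches on both sides. We usually omit $U$ from the notation. Let $I$ be the set of morphisms of $\sWald$ freely generated by the cells.

We use a device from two-dimensional monad theory \cite{bkp}. For an exact endofunctor $T$ of $\cat D\in\sWald$, let $\Iso(T)$ be the category of triples $(x,z,Tx\cong z)$. The projection to $x$ is an equivalence, and this makes $\Iso(T)$ a Waldhausen category. If colimits are chosen componentwise, then both projections to $\cat D$ are strict.

\begin{lemma}\label{lem:strict}
The functor $U$ preserves the initial object, pushouts of morphisms of $I$, and transfinite composites of such pushouts.
\end{lemma}

\begin{proof}
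We argue by induction on the length of a cell complex, proving also that its transition functors are injective on objects. In each case let $\cat D$ be the strict colimit and $\cat E$ the colimit in $\W^+$. By Theorem \ref{thm:flat}, we may take $\cat E$ to be an ordinary category. We first arrange that its universal cone is strict.

For the initial object, $\cat E=[0]$ and there is nothing to do.

Suppose that a cell $A\to B$ is attached to $\cat C$. The functor $\cat C\to\cat E$ is fully faithful. Replace $\cat E$ by an equivalent category so that this functor is also injective on objects, and extend the choice of colimits from $\cat C$ to $\cat E$. Since $A\to B$ is injective on objects, we can change $B\to\cat E$ by an isomorphism so that the two functors agree on $A$.

At a limit stage, the union of the preceding categories is their colimit as quasicategories, and it maps fully faithfully to $\cat E$. Again we make this functor injective on objects and extend the choices.

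In all cases we obtain a strict functor $r\colon\cat D\to\cat E$ and an exact functor $s\colon\cat E\to\cat D$. The universal property of $\cat E$ gives $rs\cong\id$. For the legs $\iota$ of the strict colimit cone we have compatible isomorphisms $sr\iota\cong\iota$. These define a strict cone with vertex $\Iso(sr)$, and hence a strict functor $\cat D\to\Iso(sr)$. Both of its projections are the identity, by the universal property of $\cat D$. Thus $sr\cong\id$, and $s$ is an equivalence in $\W^+$.

The transition functors into $\cat D$ are injective on objects because their composites with $r$ are.
\end{proof}

\subsection{The model structures and their fibrant objects}

Let $\X$ be an accessible reflective subcategory of $\W$, for example $\W$ or $\Q$. Let $H\colon\sWald\to\X$ be $U$ followed by the reflection, and let $\eta\colon\cat C\to H\cat C$ be the unit.

\begin{proposition}\label{prop:model}
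$\sWald$ has a left proper combinatorial model structure with generating cofibrations $I$, whose weak equivalences are the functors inverted by $H$. The functor $H$ induces an equivalence $L\sWald\simeq\X$. An object $\cat C$ is fibrant if and only if $\eta\colon\cat C\to H\cat C$ has the cell lifting property.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:recog}. The first is Lemma \ref{lem:strict}.

Cells are injective on objects, so a lifting problem that commutes up to isomorphism can be replaced by a strictly commuting one. Hence a functor with the right lifting property with respect to $I$ has the cell lifting property. So Lemma \ref{lem:inj} gives the second hypothesis.

For the third, consider $\cat C\to\qcat Y$ with $\qcat Y\in\X$. The small object argument in $\W^+$ factors it as a cell complex followed by a morphism $q$ with the cell lifting property. By Lemma \ref{lem:strict}, this cell complex can be built in $\sWald$. We obtain
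\begin{equation}\label{eq:factor}
\cat C\longrightarrow\cat D\xrightarrow{\ q\ }\qcat Y
\end{equation}
where the first functor is a relative $I$-cell complex. By Lemma \ref{lem:inj}, $q$ induces an equivalence $H\cat D\simeq\qcat Y$.

Now let $\cat C$ be fibrant and apply \eqref{eq:factor} to $\eta$. Then $\cat C\to\cat D$ is an acyclic cofibration, so it has a retraction $r$. Both $\eta r$ and $q$ extend $\eta$, and $\Map(\cat D,H\cat C)\to\Map(\cat C,H\cat C)$ is an equivalence. So they are homotopic under $\cat C$. Hence $\eta$ is a retract of $q$ and has the cell lifting property.

Conversely, suppose that $\eta$ has the cell lifting property. It suffices to find a retraction of every acyclic relative $I$-cell complex $\cat C\to\cat D$. Lift $\cat D\to H\cat D\simeq H\cat C$ along $\eta$ one cell at a time, starting from $\id_{\cat C}$. Each lift can be made to extend the previous one strictly, since cells are injective on objects. Lemma \ref{lem:strict} lets us pass to pushouts and limit stages. The result is a strict retraction.
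\end{proof}

\begin{theorem}\label{thm:wald}
For $\X=\W$, this model structure presents the quasicategory of Waldhausen quasicategories. If $\cat C$ is fibrant, then $L\cat C\simeq\Lambda\cat C$, and the cofibrations of $\Lambda\cat C$ are the morphisms equivalent to images of cofibrations of $\cat C$. Every Waldhausen quasicategory arises in this way.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:model}. For fibrant $\cat C$, the equivalence follows from Lemma \ref{lem:inj} applied to $\eta$. The description of the cofibrations follows by lifting against (I1).
\end{proof}

\begin{theorem}\label{thm:cof}
For $\X=\Q$, the model structure is a left Bousfield localization of the previous one. Its fibrant objects are exactly the cofibration categories. A strict functor between them is a weak equivalence if and only if it induces an equivalence of homotopy categories.
\end{theorem}

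\begin{proof}
The two structures have the same cofibrations, and the reflection into $\Q$ factors through $\Lambda$. This gives the first claim.

Let $\cat C$ be fibrant. By (I2), its weak equivalences are exactly the morphisms inverted by the exact functor $\eta$. So they satisfy ``2 out of 6'', and acyclic cofibrations have all the required stability properties. Every morphism of $H\cat C$ is a cofibration, so (I3) provides factorizations in $\cat C$. Hence $\cat C$ is a cofibration category.

Conversely, let $\cat C$ be a cofibration category. By Proposition \ref{prop:loc} we have $\eta=\gamma$, and $\gamma$ lifts against (I1) and (I2). The case (I0) is trivial. For (I3) any factorization is a lift, because this cell becomes an equivalence once its weak equivalence is inverted.

It remains to treat (I4). Put $A=\partial P_m\times[n]$ and $B=P_m\times[n]$. We are given $X\colon A\to\cat C$, a functor $Y\colon B\to L\cat C$ inverting the weak equivalences, and an equivalence $\gamma X\simeq Y|A$. Let $t\in P_m$ be the chain whose only member is $[m]$, and let $V=(P_m\setminus t)\times[n]$. Adjoining $[m]$ to chains identifies $V$ with $[1]\times A$, where $A=\{1\}\times A$.

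Choose a levelwise weak equivalence $X'\to X$ with $X'$ Reedy cofibrant \cite[Section 1.3]{sz}. This extends $X$ over $V$. The given equivalence also extends over $V$, since both $\gamma X$ and $Y$ invert the $[1]$-direction.

Now add the objects $b=(t,0),\dots,(t,n)$ in order. Each is maximal when it is added. Everything below $b$ lies in the sieve $B\setminus A$, where the diagram constructed so far is Reedy cofibrant. By Lemma \ref{lem:reedy}, the extension of $\gamma X$ given by $Y$ amounts to a morphism $\gamma(L_bX)\to Y_b$. By Proposition \ref{prop:loc}(2), this morphism is represented by a cofibration $L_bX\cto X_b$. This extends both $X$ and the equivalence over $b$. The final diagram preserves weak equivalences by Proposition \ref{prop:loc}(1). Hence $\cat C$ is fibrant.

The last claim follows from Proposition \ref{prop:loc}(3) and Lemma \ref{lem:approx}.
\end{proof}

\begin{remark}
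For $\X=\Q$, the inclusions (I0), (I3) and $\{0\}\to\{0\stackrel{\sim}{\cto}1\}$ generate acyclic cofibrations. So a fibration between cofibration categories lifts isomorphisms, factorizations and acyclic cofibrations. It then lifts pseudofactorizations as well: first lift the acyclic cofibration, then the factorization. Thus it is a fibration in the sense of \cite{sz}. We do not claim the converse.
\end{remark}

The choices of colimits do not affect the homotopy theory.

\begin{corollary}\label{cor:weak}
The functor $\Lambda\colon\Wald\to\W$ exhibits $\W$ as the localization of $\Wald$ at the functors it inverts. Likewise, $L\colon\CofCat\to\Q$ is the localization at the weak equivalences.
\end{corollary}

\begin{proof}
For $\cat C\in\Wald$, the functor $\Wald(\cat C,-)$ on $\sWald$ is accessible and preserves limits. So it is represented by some exact functor $\iota\colon\cat C\to\cat C'$, and $\sWald\to\Wald$ has a left adjoint.

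A choice of colimits in $\cat C$ gives a strict $r\colon\cat C'\to\cat C$ with $r\iota=\id$. The exact functor $x\mapsto(\iota x,\iota x,\id)$ induces a strict functor $\cat C'\to\Iso(\iota r)$ whose two projections are the identity. So $\iota r\cong\id$.

Thus the unit and the counit of the adjunction are equivalences of Waldhausen categories. The adjunction therefore induces an equivalence of localizations, and so does its restriction to cofibration categories. Now apply Theorems \ref{thm:wald} and \ref{thm:cof}, recalling that a model category has the same localization as its fibrant objects.
\end{proof}

\section{Quasicategories of frames}\label{sec:frames}

In this section we construct the Quillen equivalence. From now on we work in the unpointed case, and $\sWald$ carries the model structure of Theorem \ref{thm:cof}.

\subsection{Simplicial sets with marked cones}

Let $K$ range over the span category and the discrete categories on cardinals less than $\kappa$. An object of $\cSet$ is a simplicial set $X$ with a set of \emph{marked cones} $K^\rhd\to X$ for each $K$. Morphisms are simplicial maps preserving marked cones. This category is locally presentable.

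For $\qcat E\in\Q$, let $\qcat E^\natural$ be $\qcat E$ with its universal cones marked. Let $\Map^\natural(X,\qcat E)$ be the union of those components of the maximal Kan complex in $\qcat E^X$ whose vertices are morphisms $X\to\qcat E^\natural$. Reflecting the sketch $X$ into $\Q$ gives an object $H'X$ corepresenting $\Map^\natural(X,-)$.

The following model structure is dual to one of Isaev \cite{is}. We include a proof because we need to know its localization.

\begin{proposition}\label{prop:cones}
$\cSet$ has a left proper combinatorial model structure whose cofibrations are the injective maps and whose weak equivalences are the maps inverted by $H'$. The functor $H'$ induces $L\cSet\simeq\Q$. The fibrant objects form the fibration category $\QCat$.
\end{proposition}

\begin{proof}
The injective maps are generated by the boundary inclusions and the maps that mark a cone. The functor $\Map^\natural(-,\qcat E)$ carries the initial object, pushouts along injective maps and filtered colimits to homotopy limits.

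A map with the right lifting property with respect to the generators is an acyclic Kan fibration reflecting the markings, so $H'$ inverts it. We have $H'\qcat E^\natural\simeq\qcat E$, and each morphism $H'X\to\qcat E$ comes from a map $X\to\qcat E^\natural$. Hence Lemma \ref{lem:recog} applies.

Let $\qcat E\to\qcat F$ be a $\kappa$-cocontinuous inner isofibration and $X\to Y$ an acyclic cofibration. Then
\[
\Map^\natural(Y,\qcat E)\to\Map^\natural(X,\qcat E)\times_{\Map^\natural(X,\qcat F)}\Map^\natural(Y,\qcat F)
\]
is an acyclic Kan fibration. So $\qcat E^\natural\to\qcat F^\natural$ is a fibration, and in particular $\qcat E^\natural$ is fibrant. Conversely, fibrations are inner isofibrations, since unmarked Joyal acyclic cofibrations are acyclic here.

Finally, let $X$ be fibrant. Factor the weak equivalence $X\to(H'X)^\natural$ as a cofibration followed by an acyclic fibration. The middle object has the form $\qcat E^\natural$, and $X$ is a retract of it. So $X$ is a quasicategory in which every $K$-diagram has a marked cone, marked cones are universal, and marked cones are closed under equivalence. Thus $X$ has the required form.
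\end{proof}

\subsection{The Quillen equivalence}

We recall some notation from \cite[Section 3.1]{sz}. For a simplicial set $X$, the direct category $DX$ has all simplices of $X$ as objects and face operators as morphisms. A morphism of $D[m]$ is a weak equivalence if its source and target have the same last vertex in $[m]$. Let $wDX$ be the set of images of such morphisms under all simplices $\Delta[m]\to X$. The functors $D$ and $ND$ preserve colimits. For a poset $K$, the non-degenerate simplices form a sieve $\Sd K\subset DK$.

The definition of $\nf\cat C$ makes sense for every Waldhausen category $\cat C$. Its $m$-simplices are the Reedy cofibrant diagrams $D[m]\to\cat C$ that preserve weak equivalences. Consequently, a map $X\to\nf\cat C$ is a Reedy cofibrant diagram $DX\to\cat C$ sending $wDX$ to weak equivalences. We mark a cone $S\colon K^\rhd\to\nf\cat C$ when
\begin{equation}\label{eq:cone}
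\colim_{\Sd K}S\to\colim_{\Sd(K^\rhd)}S
\end{equation}
is a weak equivalence. These colimits exist by Lemma \ref{lem:reedy}.

\begin{lemma}\label{lem:last}
The last vertex map $NDX\to X$ is a localization at $wDX$. For a poset $K$, the last vertex functor $\Sd K\to K$ is cofinal.
\end{lemma}

\begin{proof}
As functors to marked simplicial sets, both $(NDX,wDX)$ and $X$ preserve colimits and monomorphisms. So the first claim reduces to simplices. There, $D[m]\to[m]$ has an inverse up to zig-zags of natural weak equivalences \cite[Lemma 3.9]{sz}.

For the second claim, fix $k\in K$. The poset of chains $\sigma$ with $\max\sigma\ge k$ is contracted by
\[
\sigma\supseteq\sigma\cap K_{\ge k}\subseteq(\sigma\cap K_{\ge k})\cup\{k\}\supseteq\{k\}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:quillen}
The functor $\nf\colon\sWald\to\cSet$ is a right Quillen equivalence. It sends a cofibration category to its quasicategory of frames with the universal cones marked.
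\end{theorem}

\begin{proof}
We construct the left adjoint $\Fr$. Given $X$, start from the initial object of $\sWald$. For each object of $DX$, in order of degree, attach a cell (I1) to the latching object of the diagram built so far. Latching objects are formed using the chosen colimits, so strict functors preserve them. Then attach cells (I2) along $wDX$ and along the morphisms \eqref{eq:cone} for all marked cones.

Strict functors from the result $\Fr X$ to $\cat C$ correspond to maps $X\to\nf\cat C$. If $X\to Y$ is injective, then $DX$ is a sieve in $DY$. The same construction then presents $\Fr X\to\Fr Y$ as a relative $I$-cell complex.

Let $\qcat E\in\Q$ and consider the natural maps
\[
\Map_{\Q}(H\Fr X,\qcat E)\longrightarrow\Map(NDX,\qcat E)\longleftarrow\Map^\natural(X,\qcat E).
\]
By Lemma \ref{lem:strict}, the left space can be computed one cell at a time. Extending over a cell (I1) means choosing a morphism out of the image of a latching object. By Lemma \ref{lem:reedy}, this is the same as extending the diagram over the corresponding object of $DX$. Hence the left map is the inclusion of the diagrams that invert $wDX$ and the morphisms \eqref{eq:cone}.

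By Lemma \ref{lem:last}, the diagrams inverting $wDX$ are the same as diagrams $X\to\qcat E$. For such a diagram, \eqref{eq:cone} becomes the comparison from the colimit over $K$ to the cone point. So the two displayed maps are inclusions of the same components, and $H\Fr\simeq H'$.

It follows that $\Fr$ preserves weak equivalences, so it is a left Quillen functor. It induces an equivalence of localizations because $H$ and $H'$ do. Finally, $\nf$ preserves fibrant objects, which gives the last claim by Proposition \ref{prop:cones}.
\end{proof}

\begin{remark}\label{rem:frames}
Together with Corollary \ref{cor:weak}, this recovers the equivalence $\Ho\CofCat\simeq\Ho\QCat$ induced by $\nf$. For a cofibration category $\cat C$, the counit also gives an equivalence $\nf\cat C\simeq L\cat C$, as in \cite{ks1}. By construction, it identifies the composite $NDX\to X\to\nf\cat C$ with the image in $L\cat C$ of the corresponding diagram $DX\to\cat C$.
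\end{remark}

\section{Cofibration categories without chosen colimits}\label{sec:nogo}

Proposition \ref{prop:cones} needs no choices of colimits, so one might expect the same for cofibration categories. We now show that this is impossible. The reason is that gluing ordinary categories imposes coherences that are not visible in any of the pieces, and a model structure would force them to be visible there.

\subsection{A span of cofibration categories}

Consider the algebraic theory whose algebras consist of two graphs $E\rightrightarrows V$ and $E'\rightrightarrows V'$, a set $S$, and a map $V\times V'\to S$ that coequalizes each of the two parallel pairs.

Let $\cat T$ be its category of finitely generated free algebras. As a category with finite coproducts, $\cat T$ is generated by morphisms
\[
v\rightrightarrows e,\qquad v'\rightrightarrows e',\qquad s\to v\amalg v',
\]
subject to two relations. One equates the two resulting morphisms $s\to e\amalg v'$, and the other equates the two morphisms $s\to v\amalg e'$.

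Give simplicial algebras Quillen's model structure \cite[Section II.4]{qu}, in which fibrations and weak equivalences are detected on the five underlying simplicial sets. Let $\cat Z_*$ be a small skeleton of the category of cofibrant algebras with fewer than $\max(\kappa,\aleph_1)$ simplices. It is a cofibration category containing $\cat T$.

Let $\cat Z_1,\cat Z_2\subset\cat Z_*$ be the full subcategories defined by $E'=\varnothing$ and $E=\varnothing$ respectively, and let $\cat Z_0$ be their intersection. They are sieves closed under admissible colimits and weak equivalences. So they are cofibration categories with exact inclusions.

For $X\in\cat Z_*$, let $\Gamma=V\amalg_{E\amalg E}(E\times\Delta[1])$ and define $\Gamma'$ likewise. Put $GX=\Gamma\times\Gamma'$. There are natural maps
\[
S\longleftarrow GX\longrightarrow S^1\times S^1,
\]
where $S^1=\Delta[1]/\partial\Delta[1]$. Let $CX$ be the pointed mapping cone of $(GX)_+\to S_+$. Fix a simplicial abelian group $\mathbb K$ of type $K(\mathbb Z,3)$. Define a natural map
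\[
c\colon CX\to(GX)_+\wedge S^1\to S^1\wedge S^1\wedge S^1\to\mathbb K,
\]
where the last map represents a generator. Note that $c$ is strictly zero for $X$ in $\cat Z_1$ or $\cat Z_2$.

\begin{lemma}\label{lem:class}
\leavevmode
\begin{enumerate}
\item $C$ induces a $\kappa$-cocontinuous functor from $L\cat Z_*$ to pointed spaces.
\item There is a finite simplicial subset $K\subset N\cat T$ such that $c\colon\hocolim_KC\to\mathbb K$ is not null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar\Gamma$ and $\bar\Gamma'$ be the strict coequalizers of the two graphs. A cofibrant algebra is degreewise a retract of a free one. Hence the maps $E\amalg E\to V$, $E'\amalg E'\to V'$ and $\bar\Gamma\times\bar\Gamma'\to S$ are injective. So $CX$ is naturally weakly equivalent to $S/(\bar\Gamma\times\bar\Gamma')$. The latter is a left Quillen functor of $X$. Its right adjoint equips a pointed simplicial set with two terminal graphs.

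(2) The five underlying set functors on $\cat T$ are corepresentable, so their homotopy colimits are contractible. Since $\cat T$ has finite coproducts, it is sifted, and homotopy colimits over it commute with finite products. Therefore $\hocolim_{\cat T}G\to S^1\times S^1$ is a weak equivalence and $\hocolim_{\cat T}S$ is contractible.

Homology commutes with filtered colimits. So for some finite $K$ there is a class in $H_2(\hocolim_KG)$ that maps to the fundamental class of the torus and to zero in $H_2(\hocolim_KS)$. Hence the pullback of the generator of $H^2(S^1\times S^1)$ to $\hocolim_KG$ does not come from $H^2(\hocolim_KS)$. Its coboundary is therefore non-zero, and up to sign this coboundary is the class of $c$.
\end{proof}

For $\qcat E\in\Q$, let $\Dg\qcat E$ be Szumi{\l}o's cofibration category of $\kappa$-small simplicial sets over $\qcat E$. Its cofibrations are the injective maps, and its weak equivalences are the maps inducing equivalences on colimits. There is a categorical equivalence $\Psi\colon\qcat E\to\nf\Dg\qcat E$ sending an object to a frame on the corresponding one-point diagram \cite[Propositions 4.2 and 4.7]{sz}.

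\begin{proposition}\label{prop:auto}
Let $\iota_1\colon\cat Z_1\to\cat Z$, $\iota_2\colon\cat Z_2\to\cat Z$ and $\rho\colon\cat Z\to\cat Z_*$ be exact functors of cofibration categories. Suppose that $\iota_1$ and $\iota_2$ agree on $\cat Z_0$ and that $\rho\iota_1$ and $\rho\iota_2$ are the inclusions. Then there are a cofibration category $\cat K$, an exact functor $F\colon\Dg\nf\cat Z\to\cat K$ and a natural automorphism $\theta$ of $F$ such that
\begin{enumerate}
\item $\theta_d=\id$ whenever the colimit of $d$ in $L\cat Z$ is equivalent to an object in the image of $\iota_1$ or $\iota_2$;
\item for some $d$, the morphism $\theta_d$ is not the identity in $\Ho\cat K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard an object $d\colon K\to\nf\cat Z$ as a diagram $DK\to\cat Z$, and put
\[
Fd=\Map_*(\hocolim_{DK}C\rho d,\ \mathbb K).
\]
Here we use the Bousfield--Kan formula in pointed simplicial sets. As a functor of $d$, this homotopy colimit preserves colimits and monomorphisms, because $ND$ does. It is equivalent to the value of $C\rho$ on the colimit of $d$, by Lemma \ref{lem:last}, Remark \ref{rem:frames} and Lemma \ref{lem:class}(1). So it also preserves weak equivalences.

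Thus $F$ is an exact functor to the opposite of the fibration category of Kan complexes. We take for $\cat K$ a small full cofibration subcategory containing its image.

The map $c$ gives a natural vertex of the simplicial abelian group $Fd$. Let $\theta_d$ be translation by this vertex.

In case (1), every value of $\rho d$ admits a morphism in $L\cat Z_*$ to an object of $\cat Z_1$ or $\cat Z_2$. It therefore lies in $\cat Z_1$ or $\cat Z_2$ itself, so the vertex is zero.

For (2), note that the first defining relation of $\cat T$ holds in $\cat Z_1$ and the second in $\cat Z_2$, while the generators they share lie in $\cat Z_0$. So $\iota_1$ and $\iota_2$ determine a functor $\tau\colon\cat T\to\cat Z$ preserving finite coproducts, and $\rho\tau$ is isomorphic to the inclusion. Let $d$ be the composite
\[
K\subset N\cat T\to L\cat Z\simeq\nf\cat Z,
\]
with $K$ as in Lemma \ref{lem:class}(2). Then $\theta_d$ acts on $\pi_0Fd$ by a non-zero translation.
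\end{proof}

\subsection{The obstruction}

In the next theorem a model category need only have finite limits and colimits, and its factorizations need not be functorial.

\begin{theorem}\label{thm:nogo}
There is no model category whose full subcategory of fibrant objects is equivalent to $\CofCat$ by an equivalence that preserves and reflects weak equivalences.
\end{theorem}

\begin{proof}
Suppose that $\cat M$ is such a model category, and identify its fibrant objects with $\CofCat$. Form the pushout $Y=\cat Z_1\amalg_{\cat Z_0}\cat Z_2$ in $\cat M$, and choose an acyclic cofibration $j\colon Y\to\cat Z$ with $\cat Z$ fibrant. The morphism $Y\to\cat Z_*$ extends to $\rho\colon\cat Z\to\cat Z_*$. So Proposition \ref{prop:auto} provides $\cat K$, $F$ and $\theta$. Let $\Sigma$ be the set of objects of $\cat Z$ coming from $\cat Z_1$ or $\cat Z_2$.

Choose an acyclic fibration $p\colon\cat Q\to\cat Z$ with $\cat Q$ cofibrant. By Remark \ref{rem:frames}, $\Psi$ corresponds to an isomorphism $\cat Z\cong\Dg\nf\cat Z$ in $\Ho\cat M$. Its composite with $p$ is represented by a weak equivalence $g\colon\cat Q\to\Dg\nf\cat Z$. For every object $q$, the colimit of the diagram $gq$ is then equivalent to $pq$. Hence
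\begin{equation}\label{eq:trivial}
\theta_{gq}=\id\quad\text{whenever }pq\in\Sigma.
\end{equation}
Let $x\colon\cat Q\times_{\cat Z}Y\to\cat Q$ be the projection from the pullback in $\cat M$. The other projection is an acyclic fibration, so $x$ is a weak equivalence by ``2 out of 3''.

\emph{Claim.} Let $\Theta_0,\Theta_1\colon\cat Q\to\cat P$ be exact functors of cofibration categories. If they are related by a natural isomorphism that is the identity on $p^{-1}\Sigma$, then $\Theta_0x=\Theta_1x$.

To prove this, let $\cat Z'\to\cat Z$ be the surjective equivalence obtained by doubling every object outside $\Sigma$. Its two sections $u_0$ and $u_1$ are exact and agree on the images of $\cat Z_1$ and $\cat Z_2$. Hence $u_0j=u_1j$.

The pullback $\cat Q'=\cat Q\times_{\cat Z}\cat Z'$ in $\cat M$ is fibrant, so it is also the pullback in $\CofCat$. It is therefore $\cat Q$ with every object outside $p^{-1}\Sigma$ doubled. Its two sections $\tilde u_k=(\id,u_kp)$ satisfy $\tilde u_0x=\tilde u_1x$, because $px$ factors through $j$. The given isomorphism defines an exact functor $\Theta\colon\cat Q'\to\cat P$ with $\Theta\tilde u_k=\Theta_k$. This proves the claim.

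Now let $\cat P$ be the category of isomorphisms in $\cat K$, which is a cofibration category equivalent to $\cat K$. Define $\Theta_0q=\id_{Fgq}$ and $\Theta_1q=\theta_{gq}$. By \eqref{eq:trivial}, the isomorphism $(\id,\theta)\colon\Theta_0\to\Theta_1$ satisfies the hypothesis of the claim. So $\Theta_0x=\Theta_1x$. Both functors have the same composite with the source and target functor $\cat P\to\cat K\times\cat K$. Hence this is an equation in $\cat M\downarrow(\cat K\times\cat K)$.

Regard $\Ho$ as a functor from $\CofCat$ to the quasicategory of small categories, functors and natural isomorphisms. It inverts weak equivalences. Since $\cat M$ has the same localization as its fibrant objects \cite[Theorem 7.5.18]{ci}, it extends to a functor on $\cat M$ that inverts weak equivalences. Apply the induced functor of slices and cancel $x$. We conclude that $\Ho\Theta_0$ and $\Ho\Theta_1$ are isomorphic \emph{over} $\Ho\cat K\times\Ho\cat K$.

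Thus for every $q$ there is an isomorphism from $\id_{Fgq}$ to $\theta_{gq}$ in $\Ho\cat P$ whose two components in $\Ho\cat K$ are identities. So $\theta_{gq}=\id$ in $\Ho\cat K$. Since $\Ho g$ is essentially surjective and $\theta$ is natural, this contradicts Proposition \ref{prop:auto}(2).
\end{proof}

\end{document}
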